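\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Cat}{\mathscr C}
\newcommand{\Kat}{\mathscr K}
\newcommand{\Part}{\mathscr P}
\newcommand{\Partlin}{\mathbf{Part}}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Jc}{\mathcal J}
\newcommand{\w}[1]{\mathsf{#1}}
\newcommand{\hw}[1]{\widehat{\mathsf{#1}}}
\newcommand{\gen}[1]{\langle #1\rangle_\delta}
\DeclareMathOperator{\spanlin}{span}

\begin{document}
\title{Short proofs of non-easiness for linear categories of partitions}
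\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{category of partitions, tensor category, non-easy quantum group}

\begin{abstract}
We give a short proof of the theorem of Gromada and Weber that the linear categories of partitions found in their computer experiments are non-easy. The proof uses the fixed points of a reflection, a count of crossings modulo two, and the symmetries of a regular simplex. We also recover their isomorphisms with easy categories and show that the examples are pairwise different.
\end{abstract}

\maketitle

\section*{Introduction}

A \emph{partition} splits a finite set of points into non-empty blocks. If the points are drawn in two rows, partitions can be juxtaposed and stacked, and their linear combinations become the morphisms of a monoidal category depending on a parameter $\delta$. Its subcategories are the \emph{linear categories of partitions}. They occur in invariant theory \cite{Bra37}, statistical mechanics \cite{Mar94}, tensor categories \cite{Del07,FM20} and compact quantum groups \cite{BS09}.

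Such a category is \emph{easy} if it is spanned by partitions. The easy categories are classified \cite{RW16}. To exhibit a non-easy one, one has to show that no sequence of operations, however long, separates the summands of a generator. Gromada and Weber \cite{GW19a} were led by a computer search to the generators of Table~\ref{t.gens}; for other examples see \cite{Ban18,Maa18}. Their main result is that these elements generate non-easy categories, and that combining generators gives a further family of pairwise different categories. We state it as Theorems~\ref{T.main} and~\ref{T.family}.

Our goal is a simpler proof. The closest earlier one is \cite[Section~6]{GW19a}; see also \cite{Gro20}, and \cite{GW18} for integer $\delta$. It defines three maps $\Dc$, $\Jc$, $\mathcal V$ by formulae and checks by a separate computation that each commutes with contractions. It also develops a theory of reduced categories and determines what various sets generate there, relying on lemmata from \cite{GW18}. We replace these steps by four observations.
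\begin{itemize}
\item The elements $p_3$ and $p_4$ are fixed by an automorphism that moves one of their summands (Section~\ref{secc.fixed}).
\item The elements $d_4$ and $j_4$ are crossings multiplied by commuting involutions. So it only matters whether two strings cross an even or an odd number of times (Section~\ref{secc.parity}).
\item For integer $\delta$, the elements $v_3$ and $v_4$ are power sums of the vertices of a regular simplex. This gives a dimension bound, which persists for all $\delta$ (Section~\ref{secc.simplex}).
\item The combined categories are told apart by six conditions that can be read off their generators (Section~\ref{secc.family}). There is no need to determine these categories.
\end{itemize}
Only $t_4$ is treated as in \cite{GW19a}, where the argument is already short. Other borrowed ideas are credited where they are used. We do not revisit the computer search or the quantum group interpretation of the examples.

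\begin{table}[t]
\small\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llc}
\hline
Generator & Parameter & Section\\
\hline
$p_3=\w{aaa}-\frac1\delta[\w{aab}]+\frac2{\delta^2}\w{abc}$ & $\delta\ne0$ & \ref{secc.fixed}\\
$p_4=\w{aaaa}-\frac1\delta[\w{aaab}]+\frac1{\delta^2}(\w{abac}+\w{abcb})$ & $\delta\ne0$ & \ref{secc.fixed}\\
$t_4=\w{aaaa}-\frac2\delta[\w{aaab}]+\frac4{\delta^2}[\w{aabc}]-\frac{16}{\delta^3}\w{abcd}$ & $\delta\ne0$ & \ref{secc.fixed}\\
$d_4=\w{abab}-\frac2\delta(\w{abac}+\w{abcb})+\frac4{\delta^2}\w{abcd}$ & $\delta\ne0$ & \ref{secc.parity}\\
$j_4=2\,\w{aaaa}-\w{abab}$ & any $\delta$ & \ref{secc.parity}\\
$j_6=2(\w{aabaab}+\w{abaaba}+\w{abbabb})-4\,\w{aaaaaa}-\w{abcabc}$ & any $\delta$ & \ref{secc.parity}\\
$v_3=\w{aaa}-\lambda[\w{aab}]+s\lambda^2\,\w{abc}$ & $\delta\ne0,-1$ & \ref{secc.simplex}\\
$v_4=\w{aaaa}-\lambda[\w{aaab}]+\lambda^2[\w{aabc}]+s(s-3)\lambda^3\,\w{abcd}$ & $\delta\ne0,-1$ & \ref{secc.simplex}\\
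\hline
\end{tabular}
\medskip
\caption{The generators of \cite[Table~1, Remark~6.9]{GW19a}, up to scaling. Here $[q]$ is the sum of all partitions with the same block sizes as $q$, the number $s$ is either square root of $\delta+1$, and $\lambda=1/(s(s-1))$.}
\label{t.gens}
\end{table}

\section{Preliminaries}

\subsection{Partitions and their operations}
Let $\Part(k,l)$ be the set of partitions of $k$ upper and $l$ lower points. A block with one point is a \emph{singleton}, and a \emph{pairing} is a partition into blocks of size two. Fix $\delta\in\C$ and let $\Partlin_\delta(k,l)$ be the vector space with basis $\Part(k,l)$. The \emph{summands} of an element are the partitions that have a non-zero coefficient in it. The tensor product juxtaposes partitions. The composition stacks them and replaces each component without outer points by a factor $\delta$.

\subsection{Linear categories of partitions}
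A \emph{category} will be a family of subspaces $\Kat(k,l)\subseteq\Partlin_\delta(k,l)$ that contains the identities and the pair partitions in $\Part(0,2)$ and $\Part(2,0)$, and is closed under both operations. For the involution, see Remark~\ref{R.inv}. The category $\gen S$ generated by a set $S$ is spanned by the values of \emph{diagrams}. These are the planar pictures assembled from identities, pair partitions, and vertices labelled by elements of $S$.

\subsection{Words}
Composing with pair partitions moves points from one row to the other, so a category is determined by the spaces $\Kat(k):=\Kat(0,k)$. We write partitions in $\Part(0,k)$ as words with one letter for each block. Thus $\w a$ is the singleton and $\w{abab}$ is the crossing. Once all points are in the lower row, tensor products and compositions are made up of concatenations, cyclic rotations, and \emph{contractions}, which connect two neighbouring points by a pair partition. Hence subspaces $\Kat(k)$ that contain the empty word and $\w{aa}$ and are closed under these three operations define a category.

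The non-crossing partitions span a category, and so do the partitions with blocks of even size. All pairings span $\Pair_\delta=\gen{\w{abab}}$. The \emph{balanced} pairings, in which each block joins an odd and an even position, span a subcategory of it.

\subsection{Beads}
Let $\omega\in\Part(1,1)$ consist of two singletons, so that $\omega^2=\delta\omega$ and $\omega\,\w a=\delta\,\w a$. A \emph{bead} is an element $1-\mu\omega$, $\mu\in\C$, inserted into a line. Inserting $\omega$ cuts the line, and the place of the cut is irrelevant. So beads slide along lines, and beads on the same line multiply. Expanding gives
\begin{equation}\label{eq.expand}
\begin{aligned}
(1-\mu\omega)^{\otimes3}\w{aaa}&=\w{aaa}-\mu[\w{aab}]+(3\mu^2-\delta\mu^3)\,\w{abc},\\
(1-\mu\omega)^{\otimes4}\w{aaaa}&=\w{aaaa}-\mu[\w{aaab}]+\mu^2[\w{aabc}]+(\delta\mu^4-4\mu^3)\,\w{abcd}.
\end{aligned}
\end{equation}
For $\delta\ne0$ we use the projection $\pi:=1-\frac1\delta\omega$ and the reflection $\tau:=1-\frac2\delta\omega$ of \cite{GW18}. They satisfy
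\[
\pi^2=\pi,\qquad\pi\,\w a=0,\qquad\tau^2=1,\qquad\tau\pi=\pi,\qquad\tau\,\w a=-\w a.
\]
For a partition $q$, let $\hat q$ be obtained by putting a bead $\pi$ on every point that is not a singleton.

\section{The problem and the main theorem}

\begin{defn}
A category is \emph{easy} if it is spanned by the partitions it contains.
\end{defn}

A category generated by partitions is easy. An easy category contains all summands of its elements. To prove non-easiness, it is therefore enough to find a larger category that misses one summand of a generator.

\begin{thm}[Gromada--Weber]\label{T.main}
Each element of Table~\ref{t.gens} generates a non-easy category for all $\delta$ in the indicated range. For fixed $\delta$ these categories are pairwise different, the two choices of $s$ included. There are monoidal isomorphisms
\[
\gen{t_4}\simeq\gen{\w{aaaa}},\qquad\gen{d_4}\simeq\Pair_\delta,\qquad\gen{j_4}\simeq\Pair_\delta,\qquad\gen{j_6}\simeq\gen{\w{abcabc}}.
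\]
\end{thm}

\begin{thm}[Gromada--Weber]\label{T.family}
Let $\delta\ne0$, let $z\in\{\w{ab},\w{abac},\w a\}$, and let $Q$ be one of
\[
\{\w{aaa}\},\quad\{\w{aaaa}\},\quad\{\w{aaa},\w{abab}\},\quad\{\w{aaaa},\w{abab}\},\quad\{\w{abab}\},\quad\{\w{abcabc}\}.
\]
The eighteen categories $\Kat_{Q,z}:=\gen{z,\ \hat q\mid q\in Q}$ are pairwise different. The category $\Kat_{Q,z}$ is easy if $\w{aaa}\in Q$ and $z=\w a$, or if $Q=\{\w{abab}\}$ and $z\ne\w{ab}$. The other fourteen are non-easy.
\end{thm}

The first theorem covers Propositions 6.1, 6.5, 6.6, 6.8, 6.30 and Remark~6.9 of \cite{GW19a}, and the second covers Propositions 6.20 and~6.24.

\begin{rem}[On the involution]\label{R.inv}
In \cite{GW19a}, categories are also closed under turning partitions upside down, extended antilinearly. Up to rotation, all our generators are invariant under reversal of words. So our categories are closed under the linear extension of this operation, and also under the antilinear one whenever they are spanned by elements with real coefficients. The two definitions therefore agree if $\delta$ is real (and $s$ is real, for $v_3,v_4$). By Proposition~\ref{P.parity} they agree for $j_4,j_6$ at every $\delta$. In these cases the formulae below show that the isomorphisms preserve the involution.

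For non-real $\delta$ the antilinear extension is not compatible with composition, and imposing it would make Theorem~\ref{T.main} false. For instance, contracting the complex conjugate of $\delta^2p_3$ gives $(\bar\delta-\delta)(\bar\delta-2)\,\w a\ne0$, and $\gen{p_3,\w a}=\gen{\w{aaa},\w a}$ is easy.
\end{rem}

\begin{rem}[On three corrections]
The value $\delta=0$ has to be excluded from \cite[Proposition~6.1]{GW19a}, because the generator is then $2\,\w{abc}$. In the second row of \cite[Table~1]{GW19a} the middle coefficient should be $+(1\pm\sqrt{\delta+1})$, as derived in Section~4.2 there; the row is then $v_3/(s\lambda^2)$ for $s=\mp\sqrt{\delta+1}$. Finally, \cite[Proposition~6.24]{GW19a} omits the two easy cases with $Q=\{\w{abab}\}$, although they appear in Lemma~6.22 there.
\end{rem}

\section{Proofs of non-easiness}

\subsection{Fixed points of a reflection}\label{secc.fixed}
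Let $\delta\ne0$. Following \cite{GW18}, put $\Tc p:=\tau^{\otimes l}p\,\tau^{\otimes k}$ for $p\in\Partlin_\delta(k,l)$. Since $\tau^2=1$, this is a monoidal automorphism of $\Partlin_\delta$ that fixes every pairing.

\begin{prop}\label{P.fixed}
The categories $\gen{p_3}$, $\gen{p_4}$ and $\gen{t_4}$ are non-easy. Moreover, $\gen{t_4}=\Tc\gen{\w{aaaa}}$ and $\gen{t_4}(4)=\spanlin\{\w{aabb},\w{abba},t_4\}$.
\end{prop}
\begin{proof}
The fixed points of $\Tc$ form a category. It contains $\w{ab}$ because $\tau\,\w a=-\w a$, and it contains $\hw{aaa}$ and $\hw{aaaa}$ because $\tau\pi=\pi$. By \eqref{eq.expand} we have $p_3=\hw{aaa}$, and $p_4-\hw{aaaa}$ is a combination of $\w{abcd}$ and rotations of $\w{aabc}$, which lie in $\gen{\w{ab}}$. So $p_3$ and $p_4$ are fixed. By \eqref{eq.expand}, their summands $\w{aaa}$ and $\w{aaaa}$ are not.

Equation \eqref{eq.expand} also gives $t_4=\Tc\w{aaaa}$, so $\gen{t_4}=\Tc\gen{\w{aaaa}}$. The non-crossing partitions of four points with even blocks are $\w{aabb}$, $\w{abba}$ and $\w{aaaa}$. This gives the formula for $\gen{t_4}(4)$, and that space misses the summand $\w{aaaa}$.
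\end{proof}

\subsection{Counting crossings modulo two}\label{secc.parity}
Let $\Gamma$ be a diagram whose vertices have four legs, and let $\Gamma(x)$ be its value when all vertices are labelled by $x\in\Partlin_\delta(4)$. Going straight through each vertex decomposes $\Gamma$ into \emph{strings}. If $c$ of them are closed and the open ones form the pairing $q$, then $\Gamma(\w{abab})=\delta^cq$. Every pairing can be drawn in this way with $c=0$. We need the following familiar form of the Jordan curve theorem.

\begin{lem}\label{L.Jordan}
Two different strings $\alpha,\beta$ share an odd number of vertices if and only if both are open and they cross as blocks of $q$.
\end{lem}
\begin{proof}
Bend all end points to the lower row and sweep a horizontal line down the diagram. On this line, count the pairs consisting of a point of $\alpha$ and a point of $\beta$ to its right. Points of a string appear and disappear two at a time, so the parity of the count changes exactly when a subword $\alpha\beta\alpha\beta$ or $\beta\alpha\beta\alpha$ appears, that is, at a common vertex. The count starts at zero, and it ends odd exactly when the two strings have alternating end points.
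\end{proof}

We decorate the strings in one of two ways. In the first (for $\delta\ne0$), each string carries a bead $1$ or $\tau$, and the operator $\tau_\alpha$ multiplies the bead of $\alpha$ by $\tau$. In the second, the strings are grouped into classes, strings of one class being connected, and the operator $m_{\alpha\beta}$ unites the classes of $\alpha$ and $\beta$. The $m_{\alpha\beta}$ are commuting idempotents and $m_{\alpha\alpha}=1$. On formal linear combinations of decorations, put
\[
g_{\alpha\beta}:=\tau_\alpha\tau_\beta\qquad\text{or}\qquad g_{\alpha\beta}:=2m_{\alpha\beta}-1,
\]
respectively. In both cases
\begin{equation}\label{eq.g}
\text{the operators $g_{\alpha\beta}$ commute},\qquad g_{\alpha\beta}^2=1,\qquad g_{\alpha\alpha}=1.
\end{equation}
Given a pairing $q$, apply to it one $g_{\alpha\beta}$ for each pair $\{\alpha,\beta\}$ of crossing blocks. Call the resulting element of $\Partlin_\delta$ in the first case $\Dc q$ and in the second $\Jc q$, and extend linearly. Then $\Dc\,\w{abab}=d_4$, $\Jc\w{abab}=j_4$ and $\Jc\w{abcabc}=j_6$. These are the disjoining and joining maps of \cite{GW19a}. For integer $\delta$, the second one corresponds to the sign twist of \cite{BBC07,Ban15}.

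\begin{prop}\label{P.parity}
The maps $\Dc$ and $\Jc$ are monoidal isomorphisms from $\Pair_\delta$ onto $\gen{d_4}$ and $\gen{j_4}$. The categories $\gen{d_4}$, $\gen{j_4}$ and $\gen{j_6}=\Jc\gen{\w{abcabc}}$ are non-easy. Moreover, $\gen x(4)=\spanlin\{\w{aabb},\w{abba},x\}$ for $x=d_4,j_4$, and $\gen{j_6}(4)=\spanlin\{\w{aabb},\w{abba}\}$.
\end{prop}
\begin{proof}
Let $(\Phi,x)$ be $(\Dc,d_4)$ or $(\Jc,j_4)$. Changing the label of a vertex from $\w{abab}$ to $x$ applies $g_{\alpha\beta}$, where $\alpha,\beta$ are the strings through that vertex. Do this at all vertices of $\Gamma$. By \eqref{eq.g} and Lemma~\ref{L.Jordan}, one factor survives for each pair of crossing blocks of $q$, and no other. In particular the closed strings remain undecorated. Hence
\[
\Gamma(x)=\delta^c\,\Phi q=\Phi\bigl(\Gamma(\w{abab})\bigr)\qquad\text{for every diagram }\Gamma.
\]
So $\Phi$ maps $\Pair_\delta$ onto $\gen x$. It respects tensor products and compositions, as these are juxtaposition and stacking of diagrams. It is injective because $\Phi q$ is $\pm q$ plus a combination of partitions that are not pairings.

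The spaces of length four are now the images of the spans of the three pairings and of the two balanced pairings, respectively. Thus $\w{abab}$ lies neither in $\gen{d_4}$ nor in $\gen{j_4}$. The summand $\w{aaaaaa}$ does not lie in $\gen{j_6}$, since it contracts to $\w{aaaa}$.
\end{proof}

\subsection{The regular simplex}\label{secc.simplex}
Suppose that $\delta=N$ is a positive integer, and let $e_1,\dots,e_N$ be the standard basis of $\C^N$. There is a linear monoidal functor $p\mapsto T_p$ from $\Partlin_N$ to maps between tensor powers of $\C^N$ \cite{BS09}. For a partition $q$, an entry of $T_q$ is $1$ if its indices are constant on the blocks of $q$, and $0$ otherwise. For $k\le N$ every pattern of equalities among $k$ indices occurs, so $T$ is injective on $\Partlin_N(k)$ by triangularity.

The connection of $v_3$ and $v_4$ with $S_{N+1}$ is due to \cite{GW18}. Passing from integers to arbitrary parameters is standard for Deligne's categories \cite{Del07}.

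\begin{prop}\label{P.simplex}
Let $\delta\ne0,-1$. Then $\gen{v_3}(3)=\C v_3$ and $\gen{v_4}(4)=\spanlin\{\w{aabb},\w{abba},v_4\}$. Both categories are non-easy.
\end{prop}
\begin{proof}
Put $\Kat:=\gen{v_3,v_4,\w{abab}}$. We claim that $\dim\Kat(3)\le1$ and $\dim\Kat(4)\le4$. The coefficients of the value of a diagram are polynomials in $s$ and $\lambda$, and the claim says that certain minors formed from these coefficients vanish. Each minor is a rational function of $s$ with no poles outside $\{0,1\}$. So it is enough to treat integers $s\ge3$, for which $\delta=N:=s^2-1\ge8$.

Let $\xi:=e_1+\dots+e_N$, and put $f_0:=\xi/s$ and $f_i:=e_i-\lambda\xi=T_{1-\lambda\omega}e_i$ for $1\le i\le N$. From $N\lambda=1+1/s$ and $(s-1)\lambda=1/s$ we get
\[
\sum_{i=0}^Nf_i=0,\qquad f_i\cdot f_i=1-s^{-2},\qquad f_i\cdot f_j=-s^{-2}\quad(i\ne j).
\]
The $f_i$ span $\R^N$, so each permutation of them extends to an orthogonal map. The same two relations give
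\[
3\lambda^2-N\lambda^3+s^{-3}=s\lambda^2,\qquad N\lambda^4-4\lambda^3+s^{-4}=s(s-3)\lambda^3,
\]
so that $T_{v_k}=\sum_{i=0}^Nf_i^{\otimes k}$ by \eqref{eq.expand}. These tensors are invariant under $S_{N+1}$, and pairings are invariant under all orthogonal maps. Hence $T$ embeds $\Kat(k)$, $k=3,4$, into the $S_{N+1}$-invariants of $(\C^N)^{\otimes k}$.

By averaging, the invariants are spanned by the orbit sums of the tensors $f_{i_1}\otimes\dots\otimes f_{i_k}$. By inclusion--exclusion, we may instead take, for each $q\in\Part(0,k)$, the sum over all indices constant on the blocks of $q$. Since $\sum f_i=0$, this sum vanishes if $q$ has a singleton. There is one partition without singletons for $k=3$ and there are four for $k=4$. This proves the claim.

So $v_3$ spans $\Kat(3)$, and $\w{aabb},\w{abba},\w{abab},v_4$ span $\Kat(4)$. The partition $\w{abab}$ cannot occur in $\gen{v_4}$, as all summands of $v_4$ are non-crossing. Finally, $\lambda\ne0$, so the two spaces miss the summands $\w{aaa}$ and $\w{aaaa}$.
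\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
After Propositions~\ref{P.fixed}, \ref{P.parity} and~\ref{P.simplex}, it remains to see that the categories differ. Only $p_3$ and $v_3$ generate non-zero elements of odd length. No generator has the summand $\w{aabb}$ or $\w{abba}$. No two generators are proportional, since $1/\delta$, $2/\delta$ and the two values of $\lambda=(1+1/s)/\delta$ are distinct. By the three propositions, a generator other than $p_3,p_4$ therefore generates no other generator of its own length, and $j_6$ generates none of length four.
\end{proof}

\subsection{Combining the generators}\label{secc.family}
Let $\delta\ne0$. The difference $\hat q-q$ is a combination of partitions with more singletons than $q$. So the elements $\hat q$ form a basis, and $\hat q$ has coefficient one in the expansion of $q$. These elements appear in \cite{DO14} for partitions without singletons, and as dotted partitions in \cite[Section~7]{GW19b}. The parity in condition (2) below also underlies the passage to two-coloured partitions in \cite{GW19b}.

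\begin{defn}
Write $q^\circ$ for the partition $q\in\Part(0,k)$ with its singletons erased. For $n=1,\dots,6$, let $\Cat_n$ be the span of all $\hat q$ such that $q$ satisfies condition $(n)$:
\begin{enumerate}
\item The number of singletons is even.
\item The number of singletons is even, and so is their number between any two points of one block.
\item $q^\circ$ is non-crossing.
\item $q^\circ$ has an even number of points.
\item $q^\circ$ is a pairing.
\item $q^\circ$ is a balanced pairing.
\end{enumerate}
\end{defn}

\begin{lem}\label{L.six}
Each $\Cat_n$ is a category. If a partition $q$ violates $(n)$, then $q,\hat q\notin\Cat_n$.
\end{lem}
\begin{proof}
The second statement follows from the properties of the basis just noted. Each $\Cat_n$ contains the empty word and $\w{aa}=\hw{aa}+\frac1\delta\hw{ab}$. Each condition is preserved by concatenation and rotation; for the rotation in (2) and (6), use that the total count is even.

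Now contract two neighbouring points of $\hat q$, where $q$ satisfies $(n)$. If exactly one is a singleton, we get zero because $\pi\,\w a=0$. If both are, we get $\delta\hat r$, where $r$ is $q$ with both erased, and $r$ satisfies $(n)$.

If neither is a singleton, the new line carries the bead $\pi^2=1-\frac1\delta\omega$. The term $1$ unites the blocks of the two points and erases the points, while the term $\omega$ only erases them. All remaining points keep their beads. A block left with no point gives a scalar, and a block left with one point gives $\pi\,\w a=0$. So the result is a combination of elements $\hat r$, where $r$ has the same singletons as $q$, and $r^\circ$ arises from $q^\circ$ by erasing two neighbours, possibly after uniting their blocks. This preserves (1), (3) and (4). It preserves (2) because no singleton lies between the two points. If $q^\circ$ is a pairing, then $r^\circ$ is its ordinary contraction, as no new singleton is allowed. So (5) and (6) are preserved too.
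\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.family}]
We have $\Kat_{Q,z}\subseteq\Cat_n$ exactly when the generators lie in $\Cat_n$. All $\hat q$ with $q\in Q$ lie in $\Cat_1$ and $\Cat_2$. The three elements
\[
\w{ab}=\hw{ab},\qquad\w{abac}=\hw{abac}+\tfrac1\delta\hw{abcd},\qquad\w a=\hw a
\]
lie in $\Cat_3,\dots,\Cat_6$. So the inclusions depend only on $z$ for $n\le2$ and only on $Q$ for $n\ge3$. They hold for the following $n$.
\[
\begin{array}{c|ccc}
z&\w{ab}&\w{abac}&\w a\\\hline
n&1,2&1&\text{none}
\end{array}
\]
\[
\begin{array}{c|cccccc}
Q&\{\w{aaa}\}&\{\w{aaaa}\}&\{\w{aaa},\w{abab}\}&\{\w{aaaa},\w{abab}\}&\{\w{abab}\}&\{\w{abcabc}\}\\\hline
n&3&3,4&\text{none}&4&4,5&4,5,6
\end{array}
\]
These lists determine $z$ and $Q$, so the eighteen categories are different.

Each of the fourteen cases is covered by a row of the next table. The category lies in $\Cat_n$, while the displayed summand, which has coefficient $-1/\delta$ in the generator, violates $(n)$. So the category is non-easy by Lemma~\ref{L.six}.
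\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccc}
\text{case}&\text{generator}&\text{summand}&n\\\hline
\w{aaa}\in Q,\ z\ne\w a&\hw{aaa}&\w{aab}&1\\
\w{aaaa}\in Q&\hw{aaaa}&\w{aaab}&4\\
Q=\{\w{abab}\},\ z=\w{ab}&\hw{abab}&\w{abac}&2\\
Q=\{\w{abcabc}\}&\hw{abcabc}&\w{abcabd}&6
\end{array}
\]
For the remaining four cases, note that $\gen{\w{ab}}\subseteq\gen{\w{abac}}\subseteq\gen{\w a}$. Hence $\hw{aaa}-\w{aaa}\in\gen{\w a}$ and $\hw{abab}-\w{abab}\in\gen{\w{abac}}$. In those cases $\Kat_{Q,z}=\gen{Q,z}$ is therefore generated by partitions.
\end{proof}

\begin{rem}
The last proof also makes the inclusions displayed in \cite[Propositions 6.20, 6.24]{GW19a} strict. Those that change $z$ were just noted. Those that change $Q$ hold because $\hw{aaabbb}$ contracts to $\hw{aaaa}-\frac1\delta\hw{aabb}$, and $\hw{abcabc}$ is the value of a diagram with three vertices labelled $\hw{abab}$.

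Three more non-easy categories are mentioned in \cite{GW19a}, namely $\gen{p_3,\w{abab}}$, $\gen{p_4,y}$ and $\gen y$, where $y=\hw{abab}-\delta^{-2}\w{abcd}$. The first two consist of fixed points of $\Tc$, so the proof of Proposition~\ref{P.fixed} applies. The third lies in $\Cat_2$ and so misses the summand $\w{abac}$.
\end{rem}

\end{document}
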